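\documentclass[onecolumn,pra,aps,amssymb,amsfonts]{revtex4}
\usepackage{times,amsmath}

\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\qed}{\hfill$\square$\par\vskip12pt}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\id}{\openone}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Undecidability of $q$-entropy inequalities for $q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that no algorithm can decide whether a linear inequality between the $q$-entropies
$S_q(\rho)=(1-\trace[\rho^q])/(q-1)$ of the reductions of a quantum state holds in all finite
dimensions, even for $q=2$ (the linear entropy) and a fixed number of parties.
The same is true of operator inequalities between partial traces.
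The closed convex hull of the linear entropy vectors, which Morelli and Huber recently showed
to be a polytope for three parties, is not even semialgebraic for 129 or more parties.
This answers their question about more parties.
Both phenomena are quantum: for classical distributions this convex hull is always a simplex.
\end{abstract}
\maketitle

In this Note I show that the linear inequalities obeyed by the $q$-entropies of multipartite quantum
states admit no effective classification, already for $q=2$.
Let $\rho$ be a state on $\cH_1\otimes\cdots\otimes\cH_n$, where the local dimensions are finite but
arbitrary. For a subset $X$ of $[n]=\{1,\ldots,n\}$, let $\rho_X$ be the reduction of $\rho$ to the
parties in $X$, with $\rho_\emptyset=1$. Its 2-entropy \cite{tsallis}, or linear entropy, is
$$
S_2(\rho_X)=1-\trace[\rho_X^2].
$$
The main result is the following Theorem.
\begin{theorem}
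For every sufficiently large fixed $n$, no algorithm decides, given integers $c_X$, whether
\be\label{eq:main}
\sum_{X\subseteq[n]} c_X\, S_2(\rho_X)\ge0
\ee
holds for all $n$-party states $\rho$. The same is true of the operator inequality
\be\label{eq:op}
\sum_{X\subseteq[n]} c_X\, \rho_X\otimes\id_{[n]\setminus X}\ge0 .
\ee
\end{theorem}
A false inequality can always be refuted by searching through states with rational entries.
Hence the true ones cannot be enumerated, and no effective list of inequalities and deduction rules
generates them all.

The same construction reveals the geometry of the entropy vectors $(S_2(\rho_X))_{X\ne\emptyset}$.
Let $\cL_n$ be their closed convex hull. Recall that a set is semialgebraic if it is described by a
finite Boolean combination of real polynomial inequalities.
\begin{theorem}
For $n\ge129$ the set $\cL_n$ is not semialgebraic, and in particular it is not a polytope.
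For $n\ge131$ the cone of real vectors $(c_X)$ for which (\ref{eq:main}) always holds is not
semialgebraic.
\end{theorem}
Only the exact description is out of reach, as a simple complement shows.
\begin{theorem}
Let $k\ge2$. Every point of $\cL_n$ is within $4(n+1)/(k+1)$, in each coordinate, of a convex
combination of entropy vectors of states with all local dimensions equal to $k$.
Hence the minimum over $\cL_n$ of the left-hand side of (\ref{eq:main}) can be computed to any accuracy.
\end{theorem}

The basic inequality of type (\ref{eq:main}) is subadditivity, conjectured for all $q>1$ by Raggio
\cite{raggio} and proven by Audenaert \cite{aud}. Strong subadditivity fails \cite{pv}, and the search
for further constraints was taken up in \cite{lmw}. For $q=2$, Rains' shadow inequalities \cite{rains}
give a large family, which lifts to the form (\ref{eq:op}) \cite{ehgs}.
Morelli and Huber \cite{mh} recently completed this family for three parties and found that $\cL_3$ is a
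polytope with 15 vertices. They asked whether this persists for more parties, and whether one method can
produce all inequalities. Theorems 1 and 2 answer both questions in the negative.
They do not cover $q\ne2$, and I have not tried to minimise the number of parties.

For classical states, $\trace[\rho_X^2]$ is the probability that two independent samples agree on $X$.
The set on which they agree can be made equal to any prescribed subset with probability close to 1, so the
classical version of $\cL_n$ is a simplex for every $n$. The situation thus differs from that of the
Shannon entropy, where conditional inequalities are undecidable for classical variables \cite{li,ky}.

The reduction from Hilbert's tenth problem, with integers detected through second and third moments,
follows the scheme that Hatami and Norin devised for graph densities \cite{hn}.
The difficulty here is that only purities of a single state are available.
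The main new ingredient is Lemma 3, a dimension-free linear inequality whose saturation forces a
subsystem to be a qubit.

\bigskip

I now turn to the proofs. Every state is purified by one extra party, and local spaces are enlarged
whenever convenient. For a vector $\phi$, not necessarily normalised, $\phi_X$ denotes the reduction of
$|\phi\rangle\langle\phi|$ to $X$, and
$$
x_X(\phi):=\trace[\phi_X^2],\qquad x_\emptyset(\phi)=||\phi||^4 .
$$
A \emph{form} is a real linear combination $L=\sum_{X\subseteq[n]}c_Xx_X$, and $|L|:=\sum_X|c_X|$.
It is \emph{valid} if $L(\phi)\ge0$ for all $\phi$ in all dimensions. On unit vectors, forms are the
affine functions of the linear entropies. The letter $C$, and the $O(\cdot)$ notation, refer to constants
that may depend on the arrangement of the parties, but never on states or dimensions.

Let $F_i$ swap the two copies of party $i$ in $\phi\otimes\phi$. For a subset $T$ of all $N=n+1$ parties put
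$$
P_T:=\prod_{i\in T}\frac{\id-F_i}2\prod_{i\notin T}\frac{\id+F_i}2,\qquad
p_T(\phi):=||P_T(\phi\otimes\phi)||^2 .
$$
These are Rains' shadow weights \cite{rains}. They vanish for odd $|T|$, and
\be\label{eq:shadow}
p_T=2^{-N}\sum_{X\subseteq[N]}(-1)^{|X\cap T|}x_X,\qquad x_X=\sum_T(-1)^{|X\cap T|}p_T .
\ee
Complementary sets have equal purity, so each $p_T$ is a form, with $|p_T|\le1$.

For $||\phi||,||\xi||\le1$ one has $(\phi+\xi)_X=\phi_X+R+\xi_X$ with $||R||_2\le2||\xi||$ and
$||\xi_X||_2\le||\xi||^2$. Squaring gives
\be\label{eq:taylor}
\big|x_X(\phi+\xi)-x_X(\phi)-4\re\langle\xi|\phi_X|\phi\rangle\big|\le11||\xi||^2 .
\ee
This allows one to discard a small part of a state at a cost linear in its weight.
\begin{lemma}
Let $\psi$ be a unit vector, $\Pi$ a non-zero projector, and $\epsilon=1-\langle\psi|\Pi|\psi\rangle$.
There is a unit vector $\psi'$ in the range of $\Pi$ such that
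$|x_X(\psi)-x_X(\psi')|\le13\epsilon$ for every $X$ with the following property:
$\phi_X$ commutes with $\Pi$ whenever $\phi$ is in the range of $\Pi$.
\end{lemma}
\textit{Proof.}
The case $\epsilon=1$ is trivial. Otherwise apply (\ref{eq:taylor}) with $\phi=\Pi\psi$ and
$\xi=\psi-\phi$. The linear term vanishes. Normalising $\phi$ changes $x_X$ by at most
$1-||\phi||^4\le2\epsilon$.
\qed

\bigskip

The next Lemma is a bilinear version of the fact that the five-qubit code \cite{code} is perfect.
Let $\cA$ be a commutative $\mathbb C$-algebra, and let $\phi$ be a six-party tensor with entries
$\phi(z)\in\cA$, $z\in\{0,1,2\}^6$. Let $h$ be the entry of $P_{[6]}(\phi\otimes\phi)$ at the position
$(000000,111111)$, and let
$$
\mu:=\det\big(\phi(b,a,a,a,a,a)\big)_{a,b=0,1,2}.
$$
\begin{lemma}
If $P_T(\phi\otimes\phi)=0$ for all $T$ with $|T|=4$, and $h$ is invertible, then $\mu=0$.
\end{lemma}
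\textit{Proof.}
The hypothesis says that a product of six local bilinear forms, four antisymmetric and two symmetric,
vanishes on $\phi\otimes\phi$. Products with an odd number of antisymmetric factors vanish automatically.

Let $\varepsilon$ be the antisymmetric $2\times2$ matrix with $\varepsilon_{01}=1$. On any number $m$ of
qubits write $\omega(u,v)=u^T\varepsilon^{\otimes m}v$. For a Pauli matrix $\sigma$, the matrix
$\varepsilon\sigma$ is symmetric and $\sigma^T\varepsilon=-\varepsilon\sigma$.
Fix a party $i$. For $a=0,1,2$, let $u_a\in\cA^{32}$ be the slice of $\phi$ with index $a$ at $i$ and indices
in $\{0,1\}$ elsewhere. Splitting the bilinear form at $i$ into its symmetric and antisymmetric parts gives
\be\label{eq:kl}
\omega(u_a,Eu_b)=0\quad\mbox{for every Pauli string $E$ of weight 1 or 2.}
\ee
Moreover, $\omega$ is antisymmetric on five qubits, and $\omega(u_0,u_1)=32h$.

Consider the 32 vectors $Eu_a$, where $a\in\{0,1\}$ and $E$ is one of the 16 Pauli strings of weight at most 1.
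By (\ref{eq:kl}), their Gram matrix with respect to $\omega$ is block diagonal with blocks
$\pm32h\varepsilon$. It is invertible, so these vectors form a basis of $\cA^{32}$.
By (\ref{eq:kl}) again, $u_2$ is $\omega$-orthogonal to all basis vectors with $E\ne\id$.
Hence $u_2$ is an $\cA$-linear combination of $u_0$ and $u_1$.

At party $i$, subtract the corresponding combination of the full slices 0 and 1 from the full slice 2.
Do this for every party. These local changes of basis preserve the hypotheses, and afterwards all entries
with exactly one index 2 vanish.

I claim that now all entries containing an index 2 vanish. Let $I$ be a set of at least two parties, and
assume the claim for entries with fewer than $|I|$ indices equal to 2. Let $w$ be the block of $\phi$ with
index 2 on $I$ and indices in $\{0,1\}$ elsewhere. For $a\in\{0,1\}^I$, let $w_a$ be the analogous block with
indices $a$ on $I$. Take a Pauli string $E$ on the complement of $I$, of weight $e\le1$. Apply to
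$\phi\otimes\phi$ the form $\omega(\cdot,E\,\cdot)$ on the complement of $I$, and the form
$\langle a_j|\otimes\langle2|\pm\langle2|\otimes\langle a_j|$ at each $j\in I$, with exactly $2-e$ plus signs.
Four factors are antisymmetric, so the result is zero. By induction, only the two terms in which all indices
2 fall on the same copy of $\phi$ survive, and they are equal. Thus $\omega(w_a,Ew)=0$.

Now pick $i\in I$, and extend $w$ by $|0\rangle$ on each party of $I\setminus\{i\}$ to a five-qubit vector.
We have just shown that this vector is $\omega$-orthogonal to the whole basis constructed above for party $i$.
So $w=0$, which proves the claim. Undoing the changes of basis, the full slice 2 at the first party is a linear
combination of the slices 0 and 1. Hence $\mu=0$.
\qed

Gaussian sampling turns this into an inequality that holds in every dimension.
\begin{lemma}
There is a form $G$ on five parties, with rational coefficients, such that every five-party state satisfies
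$$
G\ge1-\lambda_1-\lambda_2,
$$
where $\lambda_1,\lambda_2$ are its two largest eigenvalues, and such that $G=0$ for the maximally mixed state
on the five-qubit code space.
\end{lemma}
\textit{Proof.}
Let $\psi$ be a six-party purification. Put $u=p_{[6]}(\psi)$ and $w=\sum_{|T|=4}p_T(\psi)$, and let $\tau_i$ be
the weight of $\psi_i$ outside its two largest eigenvalues. The aim is to bound $\tau_6=1-\lambda_1-\lambda_2$.

Regard the $3^6$ entries of $\phi$ as indeterminates, and let $Q_j$ run over the entries of all
$P_T(\phi\otimes\phi)$ with $|T|=4$. Apply Lemma 2 to the polynomial ring modulo the $Q_j$, localised at $h$.
This yields an integer $r$ and fixed homogeneous polynomials $f_j$ with
\be\label{eq:ideal}
h^r\mu=\sum_jf_jQ_j .
\ee
Take independent standard complex Gaussian vectors $g^i_0,g^i_1,g^i_2$ for each party $i$, and let $\phi(z)$ be
the contraction of $\psi$ with $g^1_{z_1}\otimes\cdots\otimes g^6_{z_6}$. Write $||\cdot||$ for the $L^2$ norm
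of a random variable. The second moment operator of $g\otimes g'$ is $\id$ for independent $g,g'$, and is
$\id+F$ for $g=g'$. Therefore
$$
||\phi(z)||=1,\qquad||h||^2=u,\qquad||Q_j||^2\le64w .
$$
For $a=0,1,2$, let $v_a\in\cH_1$ be the contraction of $\psi$ with $g^2_a\otimes\cdots\otimes g^6_a$. These vectors
are independent, with second moment operator $\psi_1$. Averaging first over the $g^1_b$ gives
$$
||\mu||^2=6\,\mathbb E\det(\langle v_a|v_b\rangle)=6\big(1-3\trace[\psi_1^2]+2\trace[\psi_1^3]\big).
$$
The last bracket is the probability that three independent samples from the spectrum of $\psi_1$ are distinct.
It is therefore at least $\tau_1(1-\trace[\psi_1^2])$, which is at least $2u\tau_1$ by (\ref{eq:shadow}).

Homogeneous polynomials $f,f'$ of degrees $d,d'$, in any number of independent standard complex Gaussians, satisfy
Bombieri's inequalities \cite{bbem}
$$
||f||\,||f'||\le||ff'||\le2^{(d+d')/2}||f||\,||f'|| .
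$$
Applying them to both sides of (\ref{eq:ideal}) gives $u^{r+1}\tau_1\le Cw$. By symmetry,
\be\label{eq:tail}
u^{r+1}\sum_{i=1}^6\tau_i\le Cw .
\ee

For a unit vector $\psi'$ on six qubits, $p_{[6]}(\psi')=|\omega(\psi',\psi')|^2/64\le1/64$. Lemma 1, applied to
the product of the six local projectors onto the top two eigenvectors, thus gives $u\le1/64+13\sum_i\tau_i$.
Define
$$
G:=2x_\emptyset-128\,p_{[6]}+K\sum_{|T|=4}p_T
$$
for a large integer $K$. If $u\le1/128$, then $G\ge1\ge\tau_6$. Otherwise (\ref{eq:tail}) gives
$\sum_i\tau_i\le Cw$, and so $G\ge Kw-1664\sum_i\tau_i\ge\tau_6$ once $K$ is large enough.

Finally, the purification of the maximally mixed code state has $x_X=2^{-|X|}$ for $|X|\le3$ \cite{code}.
Then (\ref{eq:shadow}) gives $u=1/64$ and $w=0$, so $G=0$.
\qed

\bigskip

Once qubits are available, one can force them to hold copies of a classical bit. The proof refines the known
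bound on expectations of anticommuting observables \cite{kurz}.
\begin{lemma}
For five qubits labelled $0,\ldots,4$, put
$$
H:=4x_\emptyset-\sum_{a=1}^4\big(4x_{\{0,a\}}-2x_{\{0\}}-2x_{\{a\}}+x_\emptyset\big).
$$
For every state there are local orthonormal bases in which the weight of the qubits $1,\ldots,4$ outside the span of
$|0000\rangle$ and $|1111\rangle$ is at most $432H$. In particular $H\ge0$. Moreover, $H=0$ for five copies of a
uniformly random classical bit.
\end{lemma}
\textit{Proof.}
Let $\psi$ be a purification. For $j=1,2,3$ put
$O^a_j=\sum_k\langle\sigma^0_j\sigma^a_k\rangle\,\sigma^a_k$ and
$\ell_{aj}^2=\sum_k\langle\sigma^0_j\sigma^a_k\rangle^2$, with $\ell_{aj}\ge0$. Then
$(O^a_j)^2=\ell_{aj}^2\id$ and $\langle\sigma^0_jO^a_j\rangle=\ell_{aj}^2$.
The Pauli expansion of the purities gives $H=4-\sum_{a,j}\ell_{aj}^2$, which proves the last statement.

For each of the 24 injections $f:\{1,2,3\}\to\{1,2,3,4\}$, let $\Gamma_f=\sum_j\sigma^0_jO^{f(j)}_j$ and
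$\gamma_f=\sum_j\ell_{f(j)j}^2$. The three terms of $\Gamma_f$ anticommute, so $\Gamma_f^2=\gamma_f\id$. Also
$\langle\Gamma_f\rangle=\gamma_f$, and hence $||(\Gamma_f-\id)\psi||^2=1-\gamma_f$. These non-negative numbers add
up to $6H$. Comparing two injections that differ only at $j$ gives
$$
||(O^a_j-O^b_j)\psi||\le2\sqrt{6H},\qquad\mbox{and so}\qquad|\ell_{aj}-\ell_{bj}|\le2\sqrt{6H},
$$
for all $a,b,j$. The claim is trivial if $H>1/12$. Otherwise $\gamma_f\ge1/2$, so $\ell_{bj}^2\ge1/6$ for some $b,j$.
Write $O^a_j=\ell_{aj}Z_a$, where $Z_a$ has eigenvalues $1$ and $-1$. Then $||(Z_a-Z_b)\psi||^2\le576H$, so $Z_a$
and $Z_b$ disagree with probability at most $144H$. Summing over the three $a\ne b$ finishes the proof.
\qed

Classical bits can label different branches of a state, and this gives access to overlaps between two different
states. Let $W$ be a set of parties arranged in $\nu$ disjoint cycles of even length at least 4. Divide the edges
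alternately into two perfect matchings $\pi$ and $\pi'$. For states $\alpha,\beta$ on $W$ define
$$
\Delta(\alpha,\beta):=\sum_{e\in\pi}(1-||\alpha_e||_\infty)+\sum_{e\in\pi'}(1-||\beta_e||_\infty)
+\sum_{v\in W}||\alpha_v-\beta_v||_2^2 .
$$
Thus $\Delta=0$ means that $\alpha$ and $\beta$ are products of pure states on the edges of $\pi$ and of $\pi'$
respectively, and that they have the same one-party reductions.
\begin{lemma}
There are rational forms $Z$ and $B_Y$ $(Y\subseteq W)$ on $125+|W|$ parties with the following properties.

(a) For every unit vector $\psi$ there are states $\alpha,\beta$ on $W$ and a number $0<\kappa\le2$ such that
$$
\Delta(\alpha,\beta)\le CZ(\psi),\qquad\big|B_Y(\psi)-\kappa\trace[\alpha_Y\beta_Y]\big|\le CZ(\psi)
\quad\mbox{for all }Y.
$$
In particular $Z$ is valid. Moreover, $\kappa\to1/18$ as $Z(\psi)\to0$.

(b) If $\Delta(\alpha,\beta)=0$, there is a unit vector $\psi$ with $Z(\psi)=0$ and
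$B_Y(\psi)=\trace[\alpha_Y\beta_Y]/18$ for all $Y$.
\end{lemma}
\textit{Proof.}
Divide the 125 extra parties into 25 groups of five, and the groups into five registers. The groups of each register
are labelled $0,\ldots,4$.

Suppose first that $\psi$ is \emph{ideal}, in the following sense. Each group is supported on a qubit, and in each
register the groups $1,\ldots,4$ lie in the span of $|0000\rangle$ and $|1111\rangle$ for some local bases. The five
registers then carry a string $y\in\mathbb F_2^5$. Let $\sigma^y$ be the unnormalised state of $W$ given $y$, and
$p(y)=\trace[\sigma^y]$. Let $X$ consist of $Y\subseteq W$ together with group 1 of each register in a set $I$. The other
copies of the bits are traced out, so
$$
x_X=\sum_{y,y':\;y_I=y'_I}\trace[\sigma^y_Y\sigma^{y'}_Y].
$$
By inclusion and exclusion there are integer forms $D_u(Y)$, for $u\in\mathbb F_2^5$, which involve only such sets $X$
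and which on ideal vectors equal
$$
D_u(Y)=\sum_{y+y'=u}\trace[\sigma^y_Y\sigma^{y'}_Y].
$$

Define $b_1,\ldots,b_6\in\mathbb F_2^5$ by letting their five coordinates, as functions of the subscript, be the indicators of
$$
\{1,2,3\},\quad\{1,2,4\},\quad\{1,2,5\},\quad\{1,2,6\},\quad\{1,3,4\}.
$$
Each coordinate is balanced. The only non-empty subfamily with sum zero is $b_2,\ldots,b_6$, so distinct subfamilies of
even size have distinct sums. Call $y,y'$ adjacent if $y+y'=b_j+b_k$ for some $j\ne k$. The non-zero members of a clique
containing 0 correspond to pairwise intersecting pairs $\{j,k\}$, which lie in a star or a triangle. Hence the largest cliques
are exactly the translates of $\{b_1,\ldots,b_6\}$.

Let $Q$ be the following combination of $x_\emptyset$ and the $D_u(\emptyset)$, in which $y,y'$ are independent with law $p$:
$$
Q:=\big(\tfrac56-\Pr[y,y'\mbox{ adjacent}]\big)+\Pr[y,y'\mbox{ distinct and not adjacent}].
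$$
The bracket is non-negative by the Motzkin--Straus theorem \cite{ms}, which bounds the probability of adjacency by $1-1/k$ in
a graph with clique number $k$. So $Q\ge0$, with equality exactly when $p$ is uniform on a largest clique. By compactness there is
$Q_0>0$ such that, if $Q<Q_0$, all six vertices of some largest clique have probability at least $1/12$. Every other vertex is
non-adjacent to one of these six, so the total probability $\epsilon$ outside the clique is at most $6Q$.

Suppose $Q<Q_0$. Translating $y$ does not affect the $D_u$, so we may take the clique to be $\{b_1,\ldots,b_6\}$. Abbreviate
$\sigma^j=\sigma^{b_j}$ and $D_{jk}=D_{b_j+b_k}$. Then
\be\label{eq:D}
D_{jk}(Y)=2\trace[\sigma^j_Y\sigma^k_Y]+O(\epsilon)\quad(j\ne k),\qquad
D_0(Y)=\sum_{j=1}^6||\sigma^j_Y||_2^2+O(\epsilon).
\ee
Let $\alpha$ and $\beta$ be the normalisations of $\sigma^1$ and $\sigma^4$, and let $\kappa=2p(b_1)p(b_4)$. Define
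$B_Y:=D_{14}(Y)$ and
\begin{align*}
M:={}&\sum_{e\in\pi}\big(D_{12}(\emptyset)-D_{12}(e)\big)+\sum_{e\in\pi'}\big(D_{45}(\emptyset)-D_{45}(e)\big)\\
&+\sum_{Y\subseteq W,\,|Y|\le1}\big(D_0(Y)-D_{14}(Y)-D_{25}(Y)-D_{36}(Y)\big).
\end{align*}
Up to $O(\epsilon)$, the terms of the first two sums are at least $(1-||\alpha_e||_\infty)/72$ and $(1-||\beta_e||_\infty)/72$,
and those of the last sum equal $\sum_{j=1}^3||\sigma^j_Y-\sigma^{j+3}_Y||_2^2$. Since
$$
||\alpha_v-\beta_v||_2\le12\big(||\sigma^1_v-\sigma^4_v||_2+|p(b_1)-p(b_4)|\big),
$$
we get $\Delta(\alpha,\beta)\le C(M+C\epsilon)$. Put $J=M+K_0Q$ with a large integer $K_0$. Then $J\ge Q$, and the estimates in
(a) hold with $J$ in place of $Z$. Also $\kappa\to1/18$ as $Q\to0$. If instead $Q\ge Q_0$, then $J\ge1$ for large $K_0$, and the
estimates hold with arbitrary $\alpha,\beta$ and $\kappa=1/18$, because all quantities are bounded. This proves (a) for ideal
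vectors, with $J$ in place of $Z$.

For general vectors, let $\bar G$ be the sum of the forms of Lemma 3 over the 25 groups. Let $\bar H$ be the sum of the forms of
Lemma 4 over the five registers, with each group treated as one party. Put
$$
Z:=J+K_1\bar H+K_2\bar G .
$$
Given a unit vector $\psi$, let $\gamma=\bar G(\psi)\ge0$, and project each group onto its top two eigenvectors.By Lemmas 3 and 1 we obtain a unit vector $\psi'$, on which the forms $J$, $\bar H$ and $B_Y$ have changed by $O(\gamma)$.
Lemma 1 applies because these forms never split a group.

Next let $\eta=\bar H(\psi')\ge0$, and project each register of $\psi'$ onto the subspace of Lemma 4. We obtain an ideal unit
vector $\psi''$, on which $J$ and $B_Y$ have changed by a further $O(\eta)$. Lemma 1 applies because these forms involve only
group 1 of each register, so that the relevant reductions of vectors in the range are block diagonal in the bits.

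Choosing first $K_1$ and then $K_2$ to be large integers gives $Z(\psi)\ge J(\psi'')+\eta+\gamma$. Hence (a) for $\psi$ follows
from the ideal case for $\psi''$.

For (b), pick $j\in\{1,\ldots,6\}$ uniformly at random. Prepare $W$ in $\alpha$ if $j\le3$, and in $\beta$ otherwise. Copy each bit
of $b_j$ into five qubits, and encode each qubit in the five-qubit code. Let $\psi$ purify this mixture. The bits are balanced, so
$\bar G=\bar H=0$. Also $Q=0$, and (\ref{eq:D}) holds without error terms. Thus $M=0$ and $B_Y=\trace[\alpha_Y\beta_Y]/18$.
\qed

\bigskip

The overlaps in Lemma 5 compute monomials. Call $(t_i,s_i)_{i\le\nu}$ \emph{feasible} if each pair $(t_i,s_i)$ equals
$(\sum_j\lambda_j^2,\sum_j\lambda_j^3)$ for some finite probability vector $\lambda$, and write $t=t_1\cdots t_\nu$.
Call $Y\subseteq W$ \emph{admissible} if it contains no edge of $\pi'$. Such a set consists of the edges of $\pi$ that it contains and
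some remaining single parties. Let $m_Y$ be the monomial with one factor $s_i$ for each of these edges, and one factor $t_i$ for each of
these single parties, in the $i$th cycle. Any given monomial is of this form if the cycles are long enough.
\begin{lemma}
Let $\delta^2=\Delta(\alpha,\beta)\le1$. There is a feasible point at which $|\trace[\alpha_Y\beta_Y]-m_Y|\le C\delta$ for every
admissible $Y$, and at which
\be\label{eq:mono}
\big|\trace[\alpha_Y\beta_Y]-m_Y\big|\le C\big(\delta\,t^{3k/4}+\delta^2\big)
\ee
whenever $k\ge4$ and $t^k$ divides $m_Y$.
\end{lemma}
\textit{Proof.}
Let $a$ be the tensor product of top eigenvectors of the $\alpha_e$, $e\in\pi$. Define $b$ in the same way from $\beta$ and $\pi'$.
By the union bound, $\langle a|\alpha|a\rangle\ge1-\delta^2$. So $\alpha$ has a purification within distance $\sqrt2\delta$ of
$a\otimes|0\rangle$, and likewise for $\beta$. In particular $||a_v-b_v||_2\le C\delta$ for all $v$.

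The two ends of an edge of $\pi$ have the same non-zero spectrum in $a$, and the same holds for $\pi'$ and $b$. By the Hoffman--Wielandt
inequality \cite{bhatia}, the ordered spectra of all $a_v$ and $b_v$ in one cycle are therefore within $C\delta$ of each other in $\ell_2$.
Let $t_i,s_i$ be the moments of one of these spectra in the $i$th cycle. For a party $v$ in that cycle, each of $\trace[a_v^2]$,
$\trace[b_v^2]$ and $\trace[a_vb_v]$ equals $t_i+O(\delta)$. For an edge $e=\{v,v'\}\in\pi$ in that cycle, the Schmidt decomposition gives
$$
\trace[a_e(b_v\otimes b_{v'})]=\trace[a_e(a_v\otimes a_{v'})]+O(\delta)=\trace[a_v^3]+O(\delta)=s_i+O(\delta).
$$
For admissible $Y$, the overlap $\trace[a_Yb_Y]$ is a product of such factors. This proves the first estimate.

Now let $t^k$ divide $m_Y$, and put $\theta=\prod_i\min(1,t_i+C\delta)$, so that $\theta\le t+O(\delta)$. The factorisation gives
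$$
|\trace[a_Yb_Y]-m_Y|\le C\delta\,\theta^{k-1},\qquad\trace[a_Y^2]\le\theta^k,\qquad\trace[b_Y^2]\le\theta^k .
$$
View the purifications of $\alpha$ and $\beta$ as matrices $A,B$ with rows indexed by $Y$, and let $A_0,B_0$ be the matrices of
$a\otimes|0\rangle$ and $b\otimes|0\rangle$. Then $\trace[\alpha_Y\beta_Y]=||A^*B||_2^2$. The Schatten 4-norms of $A_0$ and $B_0$ are at most
$\theta^{k/4}$, and those of $A-A_0$ and $B-B_0$ are at most $\sqrt2\delta$. By H\"older's inequality,
$$
||A^*B-A_0^*B_0||_2\le C(\delta\,\theta^{k/4}+\delta^2),\qquad||A_0^*B_0||_2\le\theta^{k/2}.
$$
Hence $|\trace[\alpha_Y\beta_Y]-\trace[a_Yb_Y]|\le C(\delta\,\theta^{3k/4}+\delta^2)$. Since $k-1\ge3k/4$ and
$\theta^{3k/4}\le C(t^{3k/4}+\delta)$, inequality (\ref{eq:mono}) follows.
\qed

Integers enter through flat spectra. At every feasible point, $u_i:=s_i-t_i^2$ lies in $[0,1]$, and there are integers $d_i$ with
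\be\label{eq:int}
|1/t_i-d_i|\le6\sqrt{u_i}/t_i^3 .
\ee
Indeed, $u_i=\sum_j\lambda_j(\lambda_j-t_i)^2$. Let $d_i\le2/t_i$ be the number of $\lambda_j$ exceeding $t_i/2$. The other $\lambda_j$ have total
weight at most $4u_i/t_i^2$. By the Cauchy--Schwarz inequality, the sum of the large ones differs from $d_it_i$ by at most $2\sqrt{u_i}/t_i$.
Thus $|1-d_it_i|\le4u_i/t_i^2+2\sqrt{u_i}/t_i$, which implies (\ref{eq:int}).

The last Lemma removes the constant term from an inequality.
\begin{lemma}
Let $L=\sum_Xc_Xx_X$ be a form on $n$ parties. Add two parties $v,v'$, and put
$$
\hat L:=\sum_Xc_X\big(x_X-x_{X\cup\{v\}}\big)+36|L|\big(x_\emptyset-x_{\{v,v'\}}\big).
$$
Then $L$ is valid if and only if $\hat L$ is valid.
\end{lemma}
The coefficients of $\hat L$ add up to zero, so $\hat L\ge0$ is an inequality of type (\ref{eq:main}).

\textit{Proof.}
Appending a Bell pair on $v,v'$ to a vector $\phi$ gives $\hat L=L(\phi)/2$, which proves one direction.

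Conversely, let $L\ne0$ be valid. For a unit vector $\phi$ put $g=\sum_Xc_X\phi_X|\phi\rangle$, so that $||g||\le|L|$. Applying
(\ref{eq:taylor}) with $\xi=-2g/(11|L|)$ to the inequality $L(\phi+\xi)\ge0$ gives $||g||^2\le3|L|L(\phi)$.

By the Schmidt decomposition, a unit vector on the enlarged system can be written as $\psi=\sqrt{1-\delta^2}\,\phi\otimes\chi+\xi$. Here $\chi$ is
a unit vector on $v,v'$, $\phi$ is a unit vector on the rest, and $||\xi||^2=\delta^2\le1-x_{\{v,v'\}}(\psi)$. Put $s=1-\trace[\chi_v^2]$, so that
$||(\id-\chi_v)\chi||^2\le s$. By (\ref{eq:taylor}), the first sum in $\hat L(\psi)$ is at least
$$
(1-\delta^2)^2sL(\phi)-4\delta||g||\sqrt s-22|L|\delta^2 .
$$
Since $4\delta||g||\sqrt s\le sL(\phi)+12|L|\delta^2$, this is at least $-36|L|\delta^2$.
\qed

\textit{Proof of Theorem 1.}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat}, there is a fixed integer polynomial $P(a,y_1,\ldots,y_\nu)$ for which no
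algorithm decides, given a positive integer $a$, whether $P_a(y):=P(a,y)$ has a zero in positive integers. Let $g\ge1$ be its degree, and let
$|P_a|$ be the sum of the absolute values of the coefficients of $P_a$. Put $\ell=2g+4$ and $R=48g\,2^{g-1}(1+|P_a|)$. Consider the integer
polynomial
$$
\Psi_a:=t^\ell\big(2P_a(1/t_1,\ldots,1/t_\nu)^2-1\big)+2R^2\sum_{i=1}^\nu(s_i-t_i^2).
$$

Suppose $P_a$ has no zero in positive integers. I claim that $\Psi_a\ge t^\ell/2$ at every feasible point. This is clear if
$R^2\sum_iu_i\ge t^\ell$. Otherwise (\ref{eq:int}) gives $|1/t_i-d_i|\le6t^{g-1}/R<1$, so the $d_i$ are positive integers. On the cube
$[0,2/t]^\nu$, the Lipschitz constant of $P_a$ in the maximum norm is at most $g|P_a|(2/t)^{g-1}$. Hence
$P_a(1/t_1,\ldots,1/t_\nu)$ is within $1/8$ of the non-zero integer $P_a(d)$, and the claim follows.

The degree of $\Psi_a$ is bounded independently of $a$. So we can fix $W$ once and for all, and write $t^{2\ell}\Psi_a=\sum_Yc_Ym_Y$ with admissible
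sets $Y$, integers $c_Y$, and every $m_Y$ divisible by $t^{2\ell}$. Let $|c|=\sum_Y|c_Y|$, and define
$$
L_a:=\sum_Yc_YB_Y+K|c|^2Z,
$$
where $K$ is a large integer independent of $a$. The form $L_a$ is computable from $a$.

If $P_a$ has no zero in positive integers, then (\ref{eq:mono}) with $k=2\ell$ gives, for $\delta^2=\Delta(\alpha,\beta)\le1$,
$$
\sum_Yc_Y\trace[\alpha_Y\beta_Y]\ge\tfrac12t^{3\ell}-C|c|\big(\delta\,t^{3\ell/2}+\delta^2\big)\ge-C'|c|^2\Delta(\alpha,\beta).
$$
The final bound is trivial for $\Delta>1$. By Lemma 5(a), $L_a$ is then valid for a suitable fixed $K$.

If $P_a(d)=0$ for positive integers $d_i$, give all parties in the $i$th cycle dimension $d_i$. Let $\alpha$ and $\beta$ be products of maximally
entangled states on the edges of $\pi$ and $\pi'$ respectively. Then $\Delta=0$, and $\trace[\alpha_Y\beta_Y]=m_Y$ at the point $t_i=1/d_i$,
$s_i=1/d_i^2$. At this point $\Psi_a=-t^\ell$. By Lemma 5(b), $L_a$ takes the value $-t^{3\ell}/18<0$.

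Thus the validity of $L_a$ is undecidable. Lemma 7 and clearing denominators give the first statement.

For the second statement, let $L=\sum_Xc_Xx_X$ be any form, and consider the following operator inequality on all $N$ parties, the purifying one
included:
\be\label{eq:lift}
\sum_Xc_X\,\rho_X\otimes\id+2|L|(\id-\rho)\ge0 .
\ee
It holds for all states if and only if
$$
\sum_Xc_X\trace[\psi_X\phi_X]+2|L|\big(1-|\langle\psi|\phi\rangle|^2\big)\ge0
$$
for all unit vectors $\psi,\phi$. Taking $\phi=\psi$ shows that this implies the validity of $L$. The converse follows from
$$
2\trace[\psi_X\phi_X]=x_X(\psi)+x_X(\phi)-||\psi_X-\phi_X||_2^2
$$
and $||\psi_X-\phi_X||_2^2\le4(1-|\langle\psi|\phi\rangle|^2)$. So (\ref{eq:lift}) is undecidable for $L=L_a$. Both statements persist when unused
parties are added.
\qed

\textit{Proof of Theorem 2.}
Let $W$ be a single cycle of four parties, so that $n=129$, and let $e=\{v,v'\}\in\pi$. Regard forms as affine functions on $\cL_n$, and let
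$\Omega$ be the image of the face $\{Z=0\}$ under the map $(18B_{\{v\}},18B_e)$. Let $\Lambda$ be the closure of the set of feasible pairs $(t,s)$.

Since $Z$ is valid, every point of the face is a convex combination of limits of entropy vectors along which $Z\to0$. By Lemmas 5(a) and 6, the images of
these limits lie in $\Lambda$. Thus $\Omega$ lies in the convex hull of $\Lambda$. Now $\Lambda\subseteq\{s\ge t^2\}$, and this region is strictly convex.
So every point of $\Omega$ on the parabola $s=t^2$ belongs to $\Lambda$. If $t>0$ at such a point, (\ref{eq:int}) forces $1/t$ to be an integer.
Conversely, Lemma 5(b) applied to maximally entangled states shows that $(1/d,1/d^2)\in\Omega$ for every positive integer $d$. Therefore
$$
\{t>0:(t,t^2)\in\Omega\}=\{1,\tfrac12,\tfrac13,\ldots\}.
$$
This set is not a finite union of points and intervals, so it is not semialgebraic. By the Tarski--Seidenberg theorem \cite{bcr}, sets that are first-order
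definable from semialgebraic sets are semialgebraic. Hence $\cL_{129}$ is not semialgebraic. Neither is $\cL_n$ for larger $n$, since it projects onto
$\cL_{129}$.

Suppose the cone of true inequalities (\ref{eq:main}) were semialgebraic for some $n\ge131$. The map $L\mapsto\hat L$ is piecewise linear, so by Lemma 7 the
set of valid forms on 129 parties would be semialgebraic. By duality, so would $\cL_{129}$, a contradiction.
\qed

\textit{Proof of Theorem 3.}
Let $\psi$ be a unit vector on $N=n+1$ parties. Apply independent matrices $g_i:\cH_i\to\mathbb C^k$ with standard complex Gaussian entries, and call the
result $\phi$. Since $\mathbb E\,(g_i\otimes g_i)^*(g_i\otimes g_i)=k^2\id+kF_i$, we have
$$
\mathbb E\,p_T(\phi)=(k^2+k)^N\,\theta^{|T|}\,p_T(\psi),\qquad\theta=\frac{k-1}{k+1}.
$$
So the probability distribution $p'$ proportional to $\theta^{|T|}p_T(\psi)$ is a convex combination of the shadow weights of unit vectors of local dimension
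$k$. It satisfies $p'_T\ge\theta^Np_T(\psi)$, and so its $\ell_1$ distance from $p(\psi)$ is at most $2(1-\theta^N)\le4N/(k+1)$. By (\ref{eq:shadow}), the
same bound holds for each purity. It passes to the closed convex hull by compactness of the set of states in dimension $k$. In fixed dimension, the minimum of a
form can be approximated by a finite search.
\qed

\end{document}
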